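# Shot-Optimal Certification of Single-Qubit Vector Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plots of single-qubit tomography data over the Bloch sphere suggest that quantum hardware makes state-dependent errors that standard noise models miss. This work determines how many shots it takes to establish such a claim. The task is to decide whether a qubit's vector field belongs to a noise model or differs from it by $\epsilon$ in root mean square, with no smoothness assumption. For a qubit with mixed outputs of average purity $\bar P$, the optimal expected number of shots is asymptotic to $\sqrt{8/(\pi e)}\,(4-2\bar P)\,\gamma\,\epsilon^{-2}\ln(1/\epsilon)$, where $\gamma$ is an explicit function of the two error probabilities. A sequential protocol with four tetrahedral measurements attains this value, and no adaptive single-copy protocol improves the constant. Any design that spends the same number of shots on each state needs $\Omega(\epsilon^{-3})$ shots.

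## I. Introduction

Quantum characterization, verification, and validation (QCVV) relies on models of hardware noise, and so it also needs ways to tell when a model has failed. Available tools include consistency tests for tomographic data [1], tests for correlated preparation and measurement errors [2], and comparisons of biased and unbiased estimators [3]. Precise experiments on public quantum computers have found systematic, parameter-dependent departures from the expected behavior [4].

The Vector Field Visualization (VFV) of Suau, Vuffray, Lokhov, Cincio and Coffrin [5] looks for such departures over the whole Bloch sphere. It reconstructs 200 states from four measurement settings with 20,000 shots each, for a total of $1.6\times10^7$ shots. Its strength is that it exposes error patterns without assuming their form. Its weakness is that the patterns are judged by eye. There is no guarantee that an error of a given size will be found, and it is not known how much of the data is needed.

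Guarantees of this kind are studied in property testing. Testing whether $M$ qubit states are identical takes $\Theta(\sqrt M/\epsilon^2)$ copies if the tester cannot choose which state it receives [6]. If it can choose, $\Theta(\epsilon^{-2})$ copies are needed for the average trace distance [7], following classical results [8], [9]. That distance is insensitive to localized faults: an error of order one on a fraction $\epsilon^2$ of the states has root-mean-square size $\epsilon$, but average size only $\epsilon^2$. For the mean-square distance, the closest result we know is Yu's multiscale test for collections of binary distributions [10], whose cost exceeds $\epsilon^{-2}$ by a polylogarithmic factor. Related work finds or counts biased coins that are separated from the others by a gap [11], [12]. To our knowledge, it was not known whether any logarithm is necessary in the mean-square problem.

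This work shows that exactly one logarithm is necessary and finds its constant. The core contributions are a sequential protocol with finite-sample guarantees and a matching lower bound for all adaptive single-copy measurements. The protocol uses the reverse-martingale construction of Bernoulli factories [13], [14]. The lower bound draws on mixture martingales [15], square-root boundaries for Brownian motion [16], [17], and the Gill–Massar inequality [18]. All results are analytical.

Section II formulates the task and states the main theorem. Section III develops the protocol and relates it to the two diagnostics of [5]. Section IV proves that it is optimal. Section V quantifies the cost of fixed experiment designs, and Section VI concludes with the limitations of the approach.

## II. Single-Qubit Model Certification

### A. Vector Fields and Noise Models

Let $\omega$ be the uniform probability measure on the unit sphere $S^2$. Programming the direction $a\in S^2$ prepares the state $\frac12(I+b(a)\cdot\vec\sigma)$, independently on each shot. The *field* $b$ is an unknown measurable map from $S^2$ to the unit ball. It is the object drawn by the VFV. We write

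$$\|b\|^2=\int|b(a)|^2\,d\omega(a).$$

Thus $\|b-b'\|^2$ is twice the mean squared Hilbert–Schmidt distance between two fields, and the average purity is $\bar P=(1+\|b\|^2)/2$.

If the noise is one fixed channel acting on the programmed state, then $b$ is affine in $a$. A *model* $\mathcal M$ is a nonempty closed convex set of affine fields. Examples are one calibrated channel, all qubit channels, and all affine fields. Rejecting the last of these shows that the errors are state dependent in a way that no channel explains.

### B. Shot Complexity

On each shot, a protocol chooses a direction $a$ and a POVM with finitely many outcomes, and measures one copy. Its choices may depend on earlier outcomes and on private randomness. It stops after a random number $N$ of shots, subject to an arbitrary finite cap.

A protocol is an $(\epsilon,\alpha,\beta)$-*test* for $\mathcal M$ if it rejects each $b\in\mathcal M$ with probability at most $\alpha$, and accepts each field at distance at least $\epsilon$ from $\mathcal M$ with probability at most $\beta$. Let $N^*(\epsilon,b_0)$ be the infimum of $\mathbb E[N]$ over such tests when the true field is $b_0$. Throughout,

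$$L=\ln\frac1\epsilon,\qquad c=\sqrt{\frac{8}{\pi e}}\approx0.968,\qquad \gamma=(1-\alpha)\ln\frac{1-\alpha}{\beta}.$$

**Theorem 1.** *Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, a model $\mathcal M$, and $b_0\in\mathcal M$ with $\max_a|b_0(a)|<1$. As $\epsilon\to0$,*

$$N^*(\epsilon,b_0)=(1+o(1))\;c\,\gamma\,\big(3-\|b_0\|^2\big)\,\frac{L}{\epsilon^2}.\tag{1}$$

*The upper bound is attained by one protocol that does not know $b_0$ and uses only tetrahedral measurements. On every field $b$, inside or outside the model, its expected cost is at most (1) with $b$ in place of $b_0$.*

The assumption of mixed outputs cannot be dropped. If $\mathcal M$ consists of one field $b_0$ of pure states, a measurement along $b_0(a)$ fails with probability at least $|b(a)-b_0(a)|^2/4$, and never fails under the model. In that case $O(\epsilon^{-2})$ shots suffice.

### C. Specializing to Tetrahedral Measurements

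Let $u_1,\dots,u_4$ be the tetrahedral unit vectors used in [5]. They satisfy $\sum_ku_k=0$ and $\sum_ku_ku_k^{\mathsf T}=\frac43I$. A *circuit* $x=(a,k)$ programs $a$ and measures setting $k$. Its outcome is $\pm1$, with a mean $f(x)$ that we call the *response*.

Let $\nu$ be the uniform distribution on circuits, and set $\|f\|^2=3\int f^2d\nu$. With ideal measurements $f(a,k)=u_k\cdot b(a)$, and the map $b\mapsto f$ is an isometry.

Let $\mathcal F$ be the 16-dimensional space of functions that are affine in $a$ for each $k$. We give a test for any nonempty closed convex set $\mathcal G\subset\mathcal F$ of $[-1,1]$-valued functions, against arbitrary responses. Taking $\mathcal G$ to be the image of $\mathcal M$ gives a test for $\mathcal M$.

## III. Sequential Certification of the Vector Field

The difficulty is that the error may be large on a few states, small on all of them, or anything in between. We handle all of these cases with one procedure, in which a circuit survives with probability at least proportional to its squared error.

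### A. A Trial on a Single Circuit

Fix a circuit with outcomes $X_1,X_2,\dots$ of mean $f$, and a predicted mean $g\in[-1,1]$. Put $q_1=1$, and for $t\ge2$ put

$$U_t=\frac1{t(t-1)}\sum_{i\ne j\le t}(X_i-g)(X_j-g),\qquad q_t=\frac{(U_t)_+}{4}.$$

Let $\bar q_t$ be the average of $q_{t-1}$ over the $t$ ways of deleting one of the first $t$ outcomes. Both $q_t$ and $\bar q_t$ depend only on $t$, $g$ and the sum of the outcomes.

We have $q_2\le1=\bar q_2$. For $t\ge3$, $U_t$ is the average of its leave-one-out values, so convexity of the positive part gives $q_t\le\bar q_t$.

A *trial of depth* $T$ repeats the circuit. After shot $t=2,\dots,T$ it *passes step* $t$ with probability $q_t/\bar q_t$, where $0/0=0$. Otherwise it ends. The trial *survives* if it passes step $T$.

**Lemma 1.** *Let $h=f-g$ and $v=1-f^2$. The probability $P_t$ of passing step $t\ge2$ satisfies*

$$h^2\le4P_t\le h^2+\frac{|h|}{\sqrt t}+\min\left\{\frac1t,\ \frac{cv/2+3/\sqrt t}{t-1}\right\}.\tag{2}$$

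*Proof.* Regard all outcomes as drawn in advance, and let step 1 always pass. We claim that, given $X_1+\dots+X_t$, the trial passes step $t$ with probability $q_t$. Suppose this holds for $t-1$. Since $X_t$ is independent of the earlier steps and the outcomes are exchangeable, the probability of passing step $t-1$ given $X_1+\dots+X_t$ is $\bar q_t$. Multiplying by $q_t/\bar q_t$ proves the claim. Hence $4P_t=\mathbb E(U_t)_+\ge\mathbb EU_t=h^2$.

For the upper bound, put $\xi_i=X_i-f$ and write

$$U_t=h^2+\frac{2h}t\sum_i\xi_i+W,\qquad W=\frac{(\sum_i\xi_i)^2-\sum_i\xi_i^2}{t(t-1)}.$$

A centered variable has expected positive part at most half its standard deviation. This bounds the contribution of the middle term by $|h|/\sqrt t$. Since $W$ is centered with variance $2v^2/(t(t-1))$, it also gives $\mathbb EW_+\le1/t$.

For the other bound on $W$, assume $v>0$, and put $Z_t=\sum_i\xi_i/\sqrt{tv}$. Since $\mathbb EW_+=\mathbb E(-W)_+$,

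$$t(t-1)\,\mathbb EW_+\le tv\,\mathbb E(1-Z_t^2)_++\mathbb E\Big(\sum_i\xi_i^2-tv\Big)_+ .$$

The last term is at most $|f|\sqrt{vt}\le\sqrt t/2$, because $\operatorname{Var}\xi_i^2=4f^2v$.

The mean central limit theorem [19] states that the Wasserstein-1 distance from $Z_t$ to a standard normal $Z$ is at most $\mathbb E|\xi_1|^3/(v^{3/2}\sqrt t)$. Here $\mathbb E|\xi_1|^3=v(1+f^2)$. The function $(1-z^2)_+$ is 2-Lipschitz, and $\mathbb E(1-Z^2)_+=c/2$. The first term is therefore at most $ctv/2+2\sqrt v(1+f^2)\sqrt t$. Finally, $\sqrt v(1+f^2)\le5/4$, which gives (2). ∎

### B. Certification Experiment Design

Set

$$n=\lceil12\,\epsilon^{-2}\ln(1/\beta)\rceil,\qquad T=\lceil2n/\alpha\rceil.$$

Let $\phi_1,\dots,\phi_{16}$ be a basis of $\mathcal F$ that is orthonormal in $L^2(\nu)$. The protocol has two stages.

1. Take one shot $X_i$ on each of $4T$ independent circuits $x_i\sim\nu$. Form $\hat f=\sum_l\big(\frac1{4T}\sum_iX_i\phi_l(x_i)\big)\phi_l$, and let $g$ be the point of $\mathcal G$ nearest to $\hat f$.
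2. Run up to $n$ trials of depth $T$, each on a fresh circuit $x\sim\nu$ with prediction $g(x)$. Reject as soon as a trial survives. Accept if none does.

**Theorem 2.** *The protocol rejects each $f\in\mathcal G$ with probability at most $\alpha$. It accepts each response at distance at least $\epsilon$ from $\mathcal G$ with probability at most $\beta$. For every response,*

$$\mathbb E[N]\le6T+4n+\frac c{24}\big(3-\|f\|^2\big)\,n\,(1+\ln T).\tag{3}$$

*Proof.* Given $g$, let $H^2=\int(f-g)^2d\nu$ and let $p$ be the survival probability of one trial. By (2),

$$H^2\le4p\le H^2+H/\sqrt T+1/T.$$

If $f$ is $\epsilon$-far from $\mathcal G$, then $p\ge\epsilon^2/12$ for every $g\in\mathcal G$. The acceptance probability is at most $(1-p)^n\le\beta$.

If $f\in\mathcal G$, each coefficient of $\hat f$ is unbiased with variance at most $1/(4T)$. Projection onto $\mathcal G$ is nonexpansive, so $\mathbb EH^2\le4/T$. Hence $\mathbb Ep\le7/(4T)$, and the rejection probability is at most $2n/T\le\alpha$.

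A trial takes two shots, plus one for each step $t=2,\dots,T-1$ that it passes. Sum (2) over these steps and average over $x$. Using $3\sum_{t\ge2}t^{-1/2}(t-1)^{-1}<8$ and $\int(1-f^2)\,d\nu=(3-\|f\|^2)/3$, the expected cost of a trial is at most

$$4+\frac{TH^2}4+\frac{H\sqrt T}2+\frac c{24}(3-\|f\|^2)(1+\ln T).$$

The expected number of trials is at most $\min\{n,4/H^2\}$. By Wald's identity, the two terms containing $H$ contribute at most $T$ and $\sqrt{nT}\le T$. Adding the first stage gives (3). ∎

*Proof of the upper bound in Theorem 1.* Let $\alpha'=L^{-1/2}$. With probability $\alpha-\alpha'$, reject without taking data. Otherwise run the protocol with error parameters $\alpha'$ and $\beta/(1-\alpha+\alpha')$. This is an $(\epsilon,\alpha,\beta)$-test. We have $T=O(\sqrt L/\epsilon^2)$ and $\ln T=(2+o(1))L$, so (3) yields (1), uniformly over the true field. ∎

The initial rejection serves only to obtain the exact dependence on $\alpha$. Without it, the false-alarm probability tends to zero and $\gamma$ is replaced by $\ln(1/\beta)$.

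When the model is one fully specified response $g$, affine or not, the first stage is unnecessary. The same proof, with the bound $1/t$ in (2), shows that $T=\lceil n/(4\alpha)\rceil$ suffices. The expected cost is at most $n(2+\frac14\ln T)$ under the model, and at most $T+\sqrt{nT}$ more on any device. For $\epsilon=0.02$ and $\alpha=\beta=0.01$, these totals are below $8\times10^5$ and $5\times10^6$ shots.

### C. Visualization and Signatures of Data Corruption

Surviving trials also locate the error. By (2), the law of a surviving circuit is within total variation distance $(H\sqrt T)^{-1}+(H^2T)^{-1}$ of the law $(f-g)^2d\nu/H^2$. If trials are continued after the first survivor, a scatter plot of the survivors therefore samples the heat map of squared model error.

The second diagnostic of [5] compares maximum-likelihood and least-squares reconstructions. On the exact frequencies of any valid state both methods return that state, so the comparison cannot reveal preparation errors. Theorem 2 covers both kinds of fault.

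- If $\mathcal G$ is the image of $\mathcal M$, its elements satisfy $\sum_kg(a,k)=0$. Any corruption for which $\bar f(a)=\frac14\sum_kf(a,k)$ has $3\int\bar f^2d\omega\ge\epsilon^2$ is then detected, as is any preparation error at distance $\epsilon$ from $\mathcal M$ under ideal measurements.
- If $\mathcal G$ consists of all $[-1,1]$-valued elements of $\mathcal F$, it contains the response of every channel followed by any four fixed two-outcome POVMs. The false-alarm guarantee then needs no calibration of the measurements.

## IV. Optimality Among Adaptive Protocols

We now prove the lower bound in Theorem 1. The plan is to hide small perturbations at many scales, and to show that each likelihood ratio that grows large must be paid for with shots.

### A. Random Perturbations of the Field

Put $C=1/(1-\max|b_0|)$. For each $a$, choose measurably an orthonormal frame $e_1,e_2,e_3$ with $e_3$ parallel to $b_0(a)$. Set

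$$d_1=e_1,\qquad d_2=e_2,\qquad d_3=\sqrt{1-|b_0|^2}\,e_3,\qquad D_j=\|d_j\|^2 .$$

Then $\sum_jd_jd_j^{\mathsf T}=I-b_0b_0^{\mathsf T}$ and $\sum_jD_j=3-\|b_0\|^2$. Probabilities and expectations with subscript 0 refer to the field $b_0$.

Write the elements of a POVM as $p_y(I+r_y\cdot\vec\sigma)$, where $|r_y|\le1$, $\sum_yp_y=1$ and $\sum_yp_yr_y=0$. Replacing $b_0$ by $b_0+\theta d_j$ multiplies the probability of outcome $y$ by $1+\theta s^{(j)}$, where

$$s^{(j)}=\frac{r_y\cdot d_j}{1+r_y\cdot b_0}.$$

This score satisfies $|s^{(j)}|\le C$ and has mean zero under $b_0$. As in the Gill–Massar inequality [18],

$$\sum_j\mathbb E_0(s^{(j)})^2=\sum_yp_y\frac{|r_y|^2-(r_y\cdot b_0)^2}{1+r_y\cdot b_0}\le\sum_yp_y(1-r_y\cdot b_0)=1 .$$

If $Q^{(j)}$ is the sum of $(s^{(j)})^2$ over all shots of a protocol, it follows that

$$\sum_j\mathbb E_0Q^{(j)}\le\mathbb E_0N.\tag{4}$$

Fix $j$, and partition the sphere into $K\ge\epsilon^{-3}$ cells of equal area. Draw i.i.d. symmetric variables $\theta_i$ with $|\theta_i|\le1/C$ and $D_j\mathbb E\theta_i^2=\lambda\epsilon^2$, for a constant $\lambda>1$. Define the random field

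$$b=b_0+\theta_id_j\quad\text{on cell }i.\tag{5}$$

This field is $\epsilon$-far from every affine field with probability $1-o(1)$. Indeed, $\|b-b_0\|^2$ has mean $\lambda\epsilon^2$ and variance at most $\mathbb E\theta_i^4/K=O(\epsilon^5)$. By Cauchy–Schwarz on each cell, the component of $b-b_0$ along any fixed unit-norm field has mean square at most $\mathbb E\theta_i^2/K$. Its projection on the 12-dimensional space of affine maps therefore has expected squared norm $O(\epsilon^5)$. Chebyshev's and Markov's inequalities give the claim.

For the main bound, take $K=\lceil\epsilon^{-3}\rceil$, fix $\zeta\in(0,1/4)$, and set

$$\delta=\epsilon^\zeta,\qquad\ell=(1-2\zeta)L,\qquad w=\frac{(1+\zeta)\epsilon^2}{D_j\ell},$$

$$d\mu(\theta)=\frac{w\,d\theta}{2|\theta|^3}\quad\text{on }\epsilon^{1-\zeta}\le|\theta|\le\delta .$$

Then $\int\theta^2d\mu=w\ell$. For small $\epsilon$, the total mass $m$ of $\mu$ is at most $\delta^2$. Each $\theta_i$ has the law consisting of $\mu$ and an atom of mass $1-m$ at zero, so that $\lambda=1+\zeta$.

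### B. The Cost of a Large Likelihood Ratio

Let $\psi(z)=0$ for $0\le z\le1$, and for $z>1$ let

$$\psi(z)=(z^2-1)\int_1^z\frac{2\,(e^{(r^2-1)/2}-r)}{(r^2-1)^2}\,dr .$$

The integrand is nonnegative and is bounded near $r=1$. Hence $\psi$ is nondecreasing and $C^1$. Since $2e^{-1/2}=c\sqrt{\pi/2}$,

$$\psi(z)\sim c\sqrt{\pi/2}\;z^{-3}e^{z^2/2}\qquad(z\to\infty).\tag{6}$$

Define $\Psi(t,x)=t\,\psi(|x|/\sqrt t)$.

**Lemma 2.** *For a standard Brownian motion $B$ and any integrable stopping time $\tau$, $\;\mathbb E\,\Psi(1+\tau,B_\tau)\le\mathbb E\tau$.*

*Proof.* For $z>1$, write $\psi=Aq$ with $A=z^2-1$. Since $A''-zA'+2A=0$,

$$\psi''-z\psi'+2\psi=\frac{e^{A/2}}A\big(e^{-A/2}A^2q'\big)'=\frac{e^{A/2}}A\big(2-2ze^{-A/2}\big)'=2 .$$

Thus $\partial_t\Psi+\frac12\partial_x^2\Psi$ equals 1 for $|x|>\sqrt t$ and 0 for $|x|<\sqrt t$. On $t\ge1$, the function $\Psi$ is $C^1$ with locally bounded, piecewise continuous second derivatives, so Itô's formula applies. It shows that $\Psi(1+u,B_u)-u$ is a local supermartingale starting at zero. Localization and Fatou's lemma finish the proof, because $\Psi\ge0$. ∎

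**Lemma 3.** *Let $s_1,\dots,s_J$ be martingale differences with $|s_t|\le C$. Put $Q_t=\sum_{r\le t}s_r^2$ and $G_t=\int\prod_{r\le t}(1+\theta s_r)\,d\mu(\theta)$. As $\epsilon\to0$, uniformly over $J$ and over such sequences,*

$$\delta\;\mathbb P\Big[\max_tG_t\ge\delta\Big]\le(1+o(1))\,\frac wc\,\mathbb EQ_J+\epsilon^4 .$$

*Proof. Step 1: the Gaussian mixture.* Let $\Gamma(t,x)=\int e^{\theta x-\theta^2t/2}d\mu(\theta)$ and $z=|x|/\sqrt t$. We show that $\Gamma(t,x)\ge\delta/2$ implies

$$z^2\ge\zeta L\qquad\text{and}\qquad\Gamma(t,x)\le(1+o(1))\frac wc\Psi(t,x).\tag{7}$$

The first statement follows from $\Gamma\le me^{z^2/2}$ and $m\le\delta^2$. For the second, substitute $r=\theta\sqrt t$ to get

$$\Gamma-m=wt\int\big(\cosh(rz)e^{-r^2/2}-1\big)r^{-3}dr,$$

where the interval of integration has logarithmic length $\ell$. For $r\le1$ the integrand is at most $r^{-1}\cosh z$, so this part of the integral is at most $\ell\cosh z\le\zeta^{-1}z^2\cosh z$. By Laplace's method, the remaining part is at most

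$$\int_1^\infty\cosh(rz)e^{-r^2/2}r^{-3}dr\sim\sqrt{\pi/2}\;z^{-3}e^{z^2/2}.$$

Since $z\to\infty$ and $m\le2\delta\Gamma$, comparison with (6) proves (7).

*Step 2: embedding.* Skorokhod's theorem for martingales [20, Thm. A.1] realizes the partial sums as $\sum_{r\le t}s_r=B_{\tau_t}$, with increasing stopping times satisfying $\mathbb E\tau_J=\mathbb EQ_J$. We use the standard construction, which writes each conditional law as a mixture of centered two-point laws and stops $B$ on leaving the corresponding interval.

Put $R_u=B_u-B_{\tau_{t-1}}$ for $\tau_{t-1}\le u<\tau_t$, and $R_u=0$ after $\tau_J$. Then $|R_u|\le C$. Itô's formula gives

$$\tau_t-Q_t=-2\int_0^{\tau_t}R_u\,dB_u .$$

The martingale $-2\int_0^uR\,dB$ has quadratic variation at most $4C^2u$. Let $\eta=\sqrt\delta$, and apply the maximal inequality to its exponential supermartingale with parameter $\eta/(2C^2)$. Outside an event of probability at most $e^{-\eta/(2C^2\delta)}\le\epsilon^4$, we obtain

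$$Q_t\ge(1-\eta)\tau_t-1/\delta\qquad\text{for all }t.\tag{8}$$

*Step 3: the first crossing.* Let $t_*$ be the first $t$ with $G_t\ge\delta$, or $J$ if there is none. Put $\tau=\tau_{t_*}$. Suppose that a crossing occurs and that (8) holds.

For $|y|\le C\delta$ and small $\epsilon$, we have $\ln(1+y)\le y-(1-\eta)y^2/2$. With $t'=(1-\eta)^2(1+\tau)$, this and (8) give

$$\delta\le G_{t_*}\le e^{\delta}\,\Gamma(t',B_\tau).$$

By (7), $\Psi(t',B_\tau)\ge(1-o(1))c\delta/w$, and $z'=|B_\tau|/\sqrt{t'}$ is at least $\sqrt{\zeta L}$.

If $z'\le L$, then $\eta z'^2\to0$, and (6) gives $\Psi(1+\tau,B_\tau)=(1+o(1))\Psi(t',B_\tau)$. If $z'>L$, then $\Psi(1+\tau,B_\tau)\ge\psi(L/2)$, which exceeds $c\delta/w$ for small $\epsilon$. In both cases

$$\Psi(1+\tau,B_\tau)\ge(1-o(1))\,c\delta/w .$$

Markov's inequality, Lemma 2 and $\mathbb E\tau\le\mathbb EQ_J$ complete the proof. ∎

### C. Proof of the Lower Bound

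Take any $(\epsilon,\alpha,\beta)$-test, and write $Q=Q^{(j)}$. We show that

$$\mathbb E_0Q\ge(1-o(1))\,\frac{c\gamma}w=(1-o(1))\,\frac{1-2\zeta}{1+\zeta}\,c\gamma D_j\frac L{\epsilon^2}.\tag{9}$$

We may assume $\mathbb E_0Q\le L^2/\epsilon^2$, since otherwise (9) holds.

For cell $i$, form a sequence that equals the score $s^{(j)}$ on shots taken in that cell and zero at all other times. Under $b_0$ this is a martingale difference sequence. Let $G_{i,t}$ be its process from Lemma 3, let $G_i$ be the final value, and let $Q_{(i)}$ be its sum of squares. Then $\sum_iQ_{(i)}=Q$.

Let $\mathbb P_1$ be the law of the transcript, including private randomness, averaged over the random field (5). The protocol's choices cancel in the likelihood ratio, and the $\theta_i$ are independent. Hence

$$\Lambda=\frac{d\mathbb P_1}{d\mathbb P_0}=\prod_i(1-m+G_i).$$

Stop $G_{i,t}$ when it first reaches $\delta$, or at the end of the experiment. Let $Y_i$ be the stopped value minus $m$, and let $I_i$ indicate that $\delta$ was reached. Then $\mathbb E_0Y_i=0$ and $-m\le Y_i\le\delta(1+C\delta)-m$.

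If $I_i=0$, then $\ln(1-m+G_i)=\ln(1+Y_i)\ge Y_i-Y_i^2$. If $I_i=1$, then $\ln(1-m+G_i)\ge-2m\ge Y_i-\delta(1+C\delta)-m$. Therefore

$$\ln\Lambda\ge\sum_iY_i-\sum_iY_i^2-(1+o(1))\,\delta\sum_iI_i.\tag{10}$$

The first two sums are negligible. Using $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, the symmetry of $\mu$, and $\cosh\ge1$,

$$Y_i\ge\int(e^{-\theta^2Q_{(i)}}-1)\,d\mu\ge-w\ell\,Q_{(i)} .$$

Since $Y_i$ is centered and $|Y_i|\le2\delta$,

$$\sum_i\mathbb E_0Y_i^2\le4\delta\sum_i\mathbb E_0(-Y_i)_+\le4\delta w\ell\,\mathbb E_0Q=O(\delta L^2)=o(1).$$

Each shot changes at most one of the stopped martingales, so the $Y_i$ are orthogonal. Thus $\mathbb E_0|\sum_iY_i|=o(1)$ as well.

Let $\mathcal A$ be the event of acceptance, and put $p=\mathbb P_0[\mathcal A]\ge1-\alpha$. Apply Lemma 3 to the last sum in (10). Since $K\epsilon^4\to0$,

$$\mathbb E_0[\mathbf 1_{\mathcal A}\ln\Lambda]\ge-(1+o(1))\frac wc\,\mathbb E_0Q-o(1).$$

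The random field is $\epsilon$-far from $\mathcal M$ with probability $1-o(1)$. By Jensen's inequality,

$$\beta+o(1)\ge\mathbb P_1[\mathcal A]=\mathbb E_0[\mathbf 1_{\mathcal A}\Lambda]\ge p\exp\big(\mathbb E_0[\mathbf 1_{\mathcal A}\ln\Lambda]/p\big).$$

The function $p\ln(p/\beta)$ increases for $p\ge1-\alpha>\beta$, so these two inequalities give (9). Sum (9) over $j$, use (4), and let $\zeta\to0$. This completes the proof of Theorem 1. ∎

**Corollary.** *Suppose the protocol may store copies and measure them jointly, while still choosing the directions $a$ classically. Then the lower bound in (1) holds with $1-\|b_0\|^2$ in place of $3-\|b_0\|^2$. In particular, the order $L/\epsilon^2$ remains optimal.*

*Proof.* For $j=3$, both $b_0(a)$ and all its perturbations are parallel to $e_3(a)$. On these fields, measuring each copy along $e_3(a)$ and re-preparing the observed eigenstate leaves the state unchanged. The protocol is thus simulated by a single-copy protocol on every field used to prove (9) for $j=3$. ∎

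## V. The Cost of Fixed Experiment Designs

A protocol is *non-adaptive* if its directions, POVMs and shot counts are chosen, possibly at random, before any outcome is seen. The design of [5] is of this kind, and it also gives every state the same number of shots. Both restrictions are costly, whatever analysis is applied to the data.

**Theorem 3.** *Under the hypotheses of Theorem 1:*

1. *Every non-adaptive $(\epsilon,\alpha,\beta)$-test has $\mathbb E[N]=\Omega(L^2/\epsilon^2)$.*
2. *If such a test uses exactly $n_1$ distinct directions and $n_2$ shots on each, then $n_1n_2=\Omega(\epsilon^{-3})$.*

*Proof.* Take $j=1$. For any random field of the form (5), a valid test forces the total variation distance between $\mathbb P_0$ and $\mathbb P_1$ to be at least $1-\alpha-\beta-o(1)$. Given the design, the scores are independent under $b_0$, with variances at most one.

For part 1, use the measure $\mu$ of Section IV and condition on the design. Consider a cell that receives $k\ge1$ shots, and put $\theta_*^2=\zeta L/k$. Define

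$$Y=\int_{|\theta|\le\theta_*}\Big(\prod_t(1+\theta s_t)-1\Big)d\mu,\qquad m_*=\mu(|\theta|>\theta_*)\le\frac{wk}{2\zeta L}.$$

The cell's factor in $\Lambda$ is at least $1+Y-m_*\ge1-m$. Since $Y$ is centered, the cell contributes at most $2m_*+\mathbb E_0Y^2$ to $\mathbb E_0[-\ln\Lambda]$. Independence and Cauchy–Schwarz give

$$\mathbb E_0Y^2\le\iint_{|\theta|,|\theta'|\le\theta_*}\big(e^{k|\theta\theta'|}-1\big)d\mu\,d\mu\le k\,\epsilon^{-\zeta}\,m\,w\ell\le k\delta w\ell .$$

Summing over cells and averaging over the design,

$$\mathbb E_0[-\ln\Lambda]\le w\Big(\frac1{\zeta L}+\delta\ell\Big)\mathbb E[N]=O\Big(\frac{\epsilon^2}{L^2}\Big)\mathbb E[N].$$

Pinsker's inequality bounds the left side below by a positive constant, which proves part 1.

For part 2, choose cells of such small diameter that, with probability $1-o(1)$, the $n_1$ directions lie in different cells. First take $\theta_i=\pm2\epsilon$ with equal probabilities. Given such a design,

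$$\mathbb E_0\Lambda^2\le\cosh(4\epsilon^2n_2)^{n_1}\le e^{8\epsilon^4n_1n_2^2},$$

so $n_1n_2^2=\Omega(\epsilon^{-4})$. Next take $\theta_i=\pm1/C$ with probability $C^2\epsilon^2$ each, and $\theta_i=0$ otherwise. The design meets a perturbed cell with probability at most $2C^2\epsilon^2n_1$, so $n_1=\Omega(\epsilon^{-2})$. Multiplying the two bounds gives $(n_1n_2)^2=\Omega(\epsilon^{-6})$. ∎

## VI. Conclusion

Whether a qubit's vector field departs from a noise model can be decided with controlled error probabilities, and Theorem 1 gives the exact leading cost of doing so. The tetrahedral measurements of [5] turn out to be optimal among all adaptive single-copy measurements. The equal allocation of shots is not: replacing it by sequential trials lowers the cost from at least order $\epsilon^{-3}$ to order $\epsilon^{-2}\ln(1/\epsilon)$.

The results have several limitations. The protocol certifies and locates errors, but it does not reconstruct the whole field. It assumes stationary, independent shots, and the cost does not include the latency of changing circuits. For models with free parameters, the term $6T$ in (3) is asymptotically negligible but can dominate at moderate $\epsilon$ and small $\alpha$. The lower bounds use fields that vary on fine scales, so known smoothness may permit cheaper tests. The exact constant for joint measurements remains open.
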